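\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{float}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}

\title{A symmetric chain decomposition of $L(m,n)$\\ in the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Stanley's conjecture asks for a partition of Young's lattice $L(m,n)$ into saturated symmetric chains. For all $m$ and $n$ we construct such a partition with Young's order relaxed to two-sided dominance. The chains stay close to Young's order, uniformly in $n$: along a chain no coordinate ever falls by more than $m^2/2$, and all steps but a number bounded in terms of $m$ are covers in Young's lattice. The construction is an explicit recursion based on a max-plus formula for O'Hara's blocks. We also show that some of these blocks are not Sperner in Young's order, so that Stanley's conjecture cannot be proved by decomposing the blocks one at a time. The conjecture itself is not settled here.
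\end{abstract}

\keywords{Young's lattice, symmetric chain decomposition, dominance order, rigged partition}

\section{Introduction}

Let $m\ge 1$ and $n\ge 0$. The elements of $L(m,n)$ are the integer tuples
\[
\ba=(a_1,\ldots,a_m),\qquad 0\le a_1\le\cdots\le a_m\le n,
\]
and $\rank(\ba)=a_1+\cdots+a_m$. \emph{Young's order} compares tuples coordinate by coordinate. Call a sequence in $L(m,n)$ \emph{symmetric} if every step raises the rank by one and the first and last ranks add up to $mn$. Given an order on $L(m,n)$, a \emph{symmetric chain decomposition} (SCD) is a partition of $L(m,n)$ into symmetric sequences that are chains in that order.

Stanley \cite{Stanley} asked whether an SCD always exists for Young's order. Constructions are in the literature for $\min(m,n)\le 6$, by Lindstr\"om \cite{Lind}, West \cite{West} and Wen \cite{Wen5,Wen6}; the last uses $91$ families and a computer proof. See \cite{Dorward} for a recent account and \cite{DST} for a continuous version. The known construction for general $m$ and $n$ is O'Hara's \cite{OHara,Zeil}. It gives an SCD for the order in which any two tuples of different ranks are comparable. O'Hara splits $L(m,n)$ into centered blocks, and Dhand \cite{Dhand} found SCDs in Young's order for the generic blocks.

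We work with \emph{two-sided dominance}: $\ba\preceq\bb$ if for every $j$
\[
a_1+\cdots+a_j\le b_1+\cdots+b_j
\quad\text{and}\quad
a_j+\cdots+a_m\le b_j+\cdots+b_m.
\]
If $\rank(\bb)=\rank(\ba)+1$, this says that the nonzero entries of $\bb-\ba$ are
\[
+1,\,-1,\,+1,\,\ldots,\,-1,\,+1,
\]
in this order. The step is a cover in Young's order exactly when no $-1$ occurs. Below, the word \emph{cover} always refers to Young's order.

We prove two theorems.

\begin{theorem}\label{thm:main}
For all $m\ge1$ and $n\ge0$, the construction of Section \ref{sec:families} partitions $L(m,n)$ into symmetric sequences, each of which has the following properties.
\begin{enumerate}
\item[(a)] It is a chain for $\preceq$. Thus the sequences form an SCD for two-sided dominance.
\item[(b)] If $\ba$ occurs anywhere before $\bb$, then $a_j\le b_j+m^2/2$ for all $j$.
\item[(c)] At most $m^{m+2}$ of its steps are not covers.
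\end{enumerate}
\end{theorem}

The bounds in (b) and (c) do not involve $n$. Stanley's conjecture is the assertion that some decomposition achieves the bound $0$ in either of them, and we do not prove this. The second theorem shows that the bound $0$ cannot be reached within O'Hara's blocks, whatever chains are chosen there.

\begin{theorem}\label{thm:obstruction}
For infinitely many $N$, one of O'Hara's blocks in $L(4N+1,2N+1)$ contains an antichain of Young's order that is larger than every rank of the block. For these $N$, no SCD for Young's order has all of its chains inside blocks.
\end{theorem}

The blocks, and the deletion step in Lemma \ref{lem:insert}, are due to O'Hara; we use multiplicities as coordinates, as Dhand does. The language of riggings in this setting goes back to Kirillov \cite{Kirillov}, and that of charged particles to Warnaar \cite{Warnaar}. Formula \eqref{eq:tau} below is modelled on the tau functions of Kuniba, Sakamoto and Yamada \cite{KSY}. The contribution here is the control of the order, in both theorems. No computer calculation is used.

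\section{Chain Families}
\label{sec:families}

For a weakly increasing integer tuple $\ba$ and $t\in\mathbb Z$, put
\[
F_{\ba}(t)=\sum_j\max(a_j-t,0).
\]
Then $F_{\ba}(t)-F_{\ba}(t+1)$ is the number of entries greater than $t$, so $F_{\ba}$ determines $\ba$.

A \emph{rigged partition} of $m$ is a multiset $R$ of pairs $(k_i,p_i)$ of integers, $1\le i\le r$, with $k_i\ge1$ and $\sum k_i=m$. The pairs are its \emph{particles}; $k_i$ is the \emph{charge} and $p_i$ the \emph{rigging}. For $I\subseteq\{1,\ldots,r\}$ define
\[
E_R(I,t)=\sum_{i\in I}(p_i-k_it)+2\sum_{\substack{i<j\\ \{i,j\}\cap I\ne\emptyset}}\min(k_i,k_j),
\]
and set
\begin{equation}\label{eq:tau}
F_R(t)=\max_I E_R(I,t).
\end{equation}
Let $\kappa$ be the partition of $m$ formed by the charges, let $m_k$ be the number of its parts equal to $k$, and write
\[
q=\sum_{i<j}\min(k_i,k_j),\qquad
\ell_k=k(n+2)-2\sum_{j}\min(k,k_j).
\]
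The next statement is proved in Section \ref{sec:bijection}.

\begin{proposition}\label{prop:bij}
The equation $F_{\Phi(R)}=F_R$ defines a bijection $\Phi$ from the rigged partitions of $m$ to the weakly increasing integer $m$-tuples. We have
\[
\rank\Phi(R)=2q+\sum_i p_i,
\]
and $\Phi(R)\in L(m,n)$ if and only if $0\le p_i\le\ell_{k_i}$ for all $i$.
\end{proposition}

List the riggings of charge $k$ in increasing order as a tuple $\bp^{(k)}$. By Proposition \ref{prop:bij}, $L(m,n)$ is the disjoint union, over the partitions $\kappa$ of $m$, of the \emph{blocks}
\[
B_\kappa=\Phi\Bigl(\ \prod_{k:\,m_k>0}L(m_k,\ell_k)\Bigr).
\]
A factor with $\ell_k<0$ is empty. Summing the definition of $\ell_k$ over the particles gives
\begin{equation}\label{eq:center}
\sum_k m_k\ell_k=mn-4q.
\end{equation}
Since $\Phi$ adds $2q$ to the rank, it takes symmetric sequences of the product to symmetric sequences of $L(m,n)$. Table \ref{tab:blocks} shows an example.

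\begin{table}[H]
\centering
\begin{tabular}{llcc}
\toprule
$\kappa$ & Product & $2q$ & Size \\
\midrule
$(3)$ & $L(1,15)$ & 0 & 16 \\
$(2,1)$ & $L(1,8)\times L(1,3)$ & 2 & 36 \\
$(1,1,1)$ & $L(3,1)$ & 6 & 4 \\
\midrule
Total & & & 56 \\
\bottomrule
\end{tabular}
\caption{The blocks of $L(3,5)$.}
\label{tab:blocks}
\end{table}

The product of two sequences $x_0,\ldots,x_u$ and $y_0,\ldots,y_v$ is partitioned by the \emph{hooks} \cite{BTK}
\[
(x_0,y_j),\ldots,(x_{u-j},y_j),\ (x_{u-j},y_{j+1}),\ldots,(x_{u-j},y_v),
\qquad 0\le j\le\min(u,v).
\]
If both sequences are symmetric, so is every hook.

The chains of Theorem \ref{thm:main} are defined recursively. The set $L(1,n)$ is a single chain. For $m\ge2$, carry out the following steps for every nonempty block.
\begin{enumerate}
\item Decompose each factor $L(m_k,\ell_k)$ by the recursion.
\item For every choice of one chain from each factor, split the product of these chains into hooks. Bring in the factors one at a time, in decreasing order of charge.
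\item Apply $\Phi$.
\end{enumerate}
The recursion ends, because $m_k<m$ unless $\kappa=(1^m)$, and in that case $\ell_1=n+2-2m<n$. The result is a partition of $L(m,n)$ into symmetric sequences. We shall use one feature of step 2: along each sequence, \emph{every factor moves during a single unbroken stretch}, in which it follows its own chain and the other factors stay fixed.

For example, in the block $B_{(2,1)}$ of $L(3,5)$, with riggings $p$ of charge $2$ and $p'$ of charge $1$, formula \eqref{eq:tau} reads
\[
F_R(t)=\max(0,\ p+2-2t,\ p'+2-t,\ p+p'+2-3t).
\]
The hook $(p,p')=(0,2),(1,2),\ldots,(6,2),(6,3)$ becomes
\[
\begin{aligned}
&(0,0,4)\prec(0,1,4)\prec(1,1,4)\prec(1,2,4)\\
&\prec(2,2,4)\prec(2,3,4)\prec(2,4,4)\prec(3,3,5).
\end{aligned}
\]
Its end ranks add up to $4+11=15$. Every step is a cover except the last, whose difference is $(+1,-1,+1)$.

\section{From Riggings to Tuples}
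\label{sec:bijection}

In this section tuples are weakly increasing with arbitrary integer entries, and may be empty. Let $c_t$ be the number of entries of $\ba$ equal to $t$. The \emph{spread} of $\ba$ is $\max_t(c_t+c_{t+1})$. Fix $k\ge1$ and put
\[
J_{\ba}(s)=ks+F_{\ba}(s)-F_{\ba}(s+2)=ks+c_{s+1}+2\sum_{t\ge s+2}c_t.
\]
Then
\begin{equation}\label{eq:J}
J_{\ba}(s+1)-J_{\ba}(s)=k-c_{s+1}-c_{s+2},
\end{equation}
so $J_{\ba}$ is nondecreasing if the spread is at most $k$.

Suppose that $\ba$ has spread $k$. Call $s$ \emph{full} if $c_s+c_{s+1}=k$. For full $s$, form $\ba\backslash s$ by deleting the entries equal to $s$ or $s+1$ and subtracting $2$ from all larger entries. This removes the terms $c_s,c_{s+1}$ from the sequence of multiplicities. The new tuple has spread at most $k$, since
\[
c_{s-1}+c_{s+2}\le(k-c_s)+(k-c_{s+1})=k.
\]

\begin{lemma}\label{lem:insert}
\begin{enumerate}
\item[(i)] Let $\ba$ have spread $k$, let $s$ be full, and put $\bb=\ba\backslash s$ and $J=J_{\ba}(s)$. Then
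\begin{equation}\label{eq:insert}
F_{\ba}(t)=\max\bigl(F_{\bb}(t-2),\ F_{\bb}(t)+J-kt\bigr).
\end{equation}
\item[(ii)] Every pair $(\bb,J)$, where $\bb$ has spread at most $k$ and $J\in\mathbb Z$, arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bb$ have multiplicities $d_t$ and spread at most $k$, and let $J\in\mathbb Z$. The second term of \eqref{eq:insert} minus the first is
\[
D(t)=J-2k-J_{\bb}(t-2).
\]
This function is nonincreasing and runs from $+\infty$ to $-\infty$. For any $s$, with $M=\sum_{t\ge s}d_t$, we have
\begin{equation}\label{eq:D}
D(s)=J-ks-2M-d_{s-1},\qquad D(s+1)=J-ks-2M+d_s-k.
\end{equation}

(i) Here $J=ks+c_{s+1}+2M$. From the definition of $\ba\backslash s$, the value $F_{\ba}(t)$ equals $F_{\bb}(t)+J-kt$ for $t\le s$, and equals $F_{\bb}(t-2)$ for $t\ge s+1$. By \eqref{eq:D},
\[
D(s)=k-c_s-c_{s-1}\ge0,\qquad D(s+1)=c_{s+1}+c_{s+2}-k\le0.
\]
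So in both ranges $F_{\ba}(t)$ is the larger of the two terms.

(ii) Choose $s$ with $D(s)\ge0\ge D(s+1)$, and put $y=J-ks-2M$. By \eqref{eq:D}, $d_{s-1}\le y\le k-d_s$. Insert the multiplicities $k-y,\,y$ between $d_{s-1}$ and $d_s$. The resulting tuple $\ba$ has spread $k$, the position $s$ is full, $\ba\backslash s=\bb$, and $J_{\ba}(s)=J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bij}]
Let $(k,p)$ be a particle of largest charge in $R$, and let $R'$ consist of the other particles. Split the maximum \eqref{eq:tau} according to whether $I$ contains $(k,p)$. This gives
\begin{equation}\label{eq:rec}
F_R(t)=\max\bigl(F_{R'}(t-2),\ F_{R'}(t)+J-kt\bigr),\qquad J=p+2(m-k).
\end{equation}
Start from the empty rigged partition and apply Lemma \ref{lem:insert} inductively. It follows that $F_R=F_{\ba}$ for an $m$-tuple $\ba=\Phi(R)$ whose spread is the largest charge of $R$. Part (i) of the lemma and \eqref{eq:rec} show, again by induction, that $\Phi$ is onto.

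For injectivity, let $\ba=\Phi(R)$ have spread $k$ and least full position $s_0$. Take $(k,p)$ above to have the least rigging among the particles of charge $k$. We show by induction on $m$ that
\begin{equation}\label{eq:inverse}
p=J_{\ba}(s_0)-2(m-k),\qquad \Phi(R')=\ba\backslash s_0.
\end{equation}
These equations recover $R$ from $\ba$, one particle at a time.

By Lemma \ref{lem:insert} and \eqref{eq:rec}, there is a full $s\ge s_0$ with $\ba\backslash s=\Phi(R')$ and $J_{\ba}(s)=p+2(m-k)$. If $J_{\ba}(s)=J_{\ba}(s_0)$, then by \eqref{eq:J} all positions from $s_0$ to $s$ are full. Hence $c_t=c_{t+2}$ for $s_0\le t<s$, so $\ba\backslash s=\ba\backslash s_0$ and \eqref{eq:inverse} holds.

Otherwise $J_{\ba}(s_0)<J_{\ba}(s)$, and \eqref{eq:J} forces $s\ge s_0+2$. Then $\bb=\ba\backslash s$ still has spread $k$ and least full position $s_0$, and $J_{\bb}(s_0)=J_{\ba}(s_0)-2k$. By induction, $R'$ has a particle of charge $k$ with rigging
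\[
J_{\bb}(s_0)-2(m-2k)=J_{\ba}(s_0)-2(m-k)<p.
\]
This contradicts the choice of $p$. So $\Phi$ is a bijection.

For very negative $t$ the maximum in \eqref{eq:tau} is attained by the set of all particles, while $F_{\ba}(t)=\rank(\ba)-mt$. This gives the rank formula. Now put
\[
G_{\ba}(t)=\sum_j\max(t-a_j,0)=F_{\ba}(t)-\rank(\ba)+mt.
\]
Writing $K$ for the complement of $I$, we get
\begin{equation}\label{eq:G}
G_{\Phi(R)}(t)=\max_K\Bigl(\sum_{i\in K}(k_it-p_i)-2\sum_{\substack{i<j\\ i,j\in K}}\min(k_i,k_j)\Bigr).
\end{equation}
We have $a_1\ge0$ if and only if $G_{\ba}(0)=0$, and by \eqref{eq:G} this holds if and only if every $p_i\ge0$. Similarly, $a_m\le n$ if and only if $F_R(n)=0$. Since
\[
E_R(I,n)\le\sum_{i\in I}E_R(\{i\},n),\qquad E_R(\{i\},n)=p_i-\ell_{k_i},
\]
this holds if and only if every $p_i\le\ell_{k_i}$.
\end{proof}

\section{Proof of the Step Properties}
\label{sec:proof}

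We prove (a), (b) and (c) by induction on $m$, and for fixed $m$ by induction on $n$. The case $m=1$ is trivial. Let $m\ge2$ and consider a chain in $B_\kappa$.

Two blocks are immediate. If $\kappa=(m)$, then $F_R(t)=\max(0,p-mt)$. So $\Phi(R)$ is the tuple of rank $p$ whose entries differ by at most one, and every step is a cover. If $\kappa=(1^m)$ and $p_1\le\cdots\le p_m$, then \eqref{eq:tau} gives
\[
\Phi(R)=(p_1,\ p_2+2,\ \ldots,\ p_m+2m-2).
\]
This is a translation, so the three properties are inherited from $L(m,n+2-2m)$.

For every other $\kappa$ we have $m\ge3$, the number $r$ of particles is at most $m-1$, and every $m_k$ is at most $m-2$. We assume this from now on.

\subsection*{Stage 1: Dominance}

The sum of the $j$ largest entries of $\ba$ is $\min_t\,(F_{\ba}(t)+jt)$, and the sum of the $j$ smallest is $\max_t\,(jt-G_{\ba}(t))$. Therefore
\[
F_{\ba}\le F_{\bb}\ \text{ and }\ G_{\ba}\ge G_{\bb}\quad\Longrightarrow\quad \ba\preceq\bb.
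\]

In \eqref{eq:tau}, fix the number $\nu_k$ of particles of each charge $k$ in $I$. This fixes every term except $\sum_{i\in I}p_i$, which is maximized by taking the $\nu_k$ largest entries of each $\bp^{(k)}$. So $F_R(t)$ is a nondecreasing function of the sums of the largest entries of the tuples $\bp^{(k)}$. In the same way, \eqref{eq:G} is a nonincreasing function of the sums of their smallest entries.

Hence increasing any $\bp^{(k)}$ in the order $\preceq$ increases $\Phi(R)$ in the order $\preceq$. By induction, every step of our chain is of this kind. This proves (a).

\subsection*{Stage 2: The bound on coordinates}

Let $z_i=p_i/k_i$ be the \emph{location} of particle $i$. For $i\notin I$,
\[
E_R(I\cup\{i\},t)-E_R(I,t)=k_i(z_i-t)+2\sum_{j\notin I\cup\{i\}}\min(k_i,k_j).
\]
This lies between $k_i(z_i-t)$ and $k_i(z_i-t+2r-2)$. Call $I$ \emph{optimal at $t$} if it attains the maximum in \eqref{eq:tau}. For such a set,
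\begin{equation}\label{eq:loc}
z_i>t\ \Longrightarrow\ i\in I,\qquad\quad z_i<t-2r+2\ \Longrightarrow\ i\notin I.
\end{equation}

Write $k(I)$ for the total charge of $I$, and let $\ba=\Phi(R)$. Suppose that $I$ is optimal at $t$ and $I'$ is optimal at $t+1$. Evaluating $E_R(I,\cdot)$ at $t+1$ and $E_R(I',\cdot)$ at $t$ gives
\begin{equation}\label{eq:slope}
k(I')\le F_R(t)-F_R(t+1)=\#\{j:a_j>t\}\le k(I).
\end{equation}
Let $y_1\le\cdots\le y_m$ list the locations, with $z_i$ repeated $k_i$ times. By \eqref{eq:loc} and \eqref{eq:slope},
\[
\#\{j:y_j>t+1\}\le\#\{j:a_j>t\}\le\#\{j:y_j\ge t-2r+2\}.
\]
Take $t=a_j$ in the first inequality and $t=a_j-1$ in the second. We obtain
\begin{equation}\label{eq:close}
a_j-2r+1\le y_j\le a_j+1.
\end{equation}

Now let $\ba$ occur before $\bb$ on our chain, and let $y'_1\le\cdots\le y'_m$ be the list for $\bb$. By induction, no coordinate of any $\bp^{(k)}$ falls by more than $(m-2)^2/2$ between $\ba$ and $\bb$. The same then holds for the locations, and so for their sorted list. By \eqref{eq:close},
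\[
a_j\le y_j+2r-1\le y'_j+\frac{(m-2)^2}{2}+2r-1\le b_j+\frac{(m-2)^2}{2}+2(m-1).
\]
The right side equals $b_j+m^2/2$. This proves (b).

\subsection*{Stage 3: The steps that are not covers}

A single particle can be moved by a cover whenever the particles of other charges are far from it.

\begin{lemma}\label{lem:far}
Let $R^+$ be obtained from $R$ by adding $1$ to $p_i$. If $|z_i-z_j|>2r$ for all $j$ with $k_j\ne k_i$, then $\Phi(R^+)$ covers $\Phi(R)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $t$ at which some optimal set for $R$ contains $i$. Then $F_{R^+}-F_R$ is $1$ on $T$ and $0$ elsewhere. By \eqref{eq:loc}, $T$ contains every $t<z_i$ and no $t>z_i+2r-2$. It suffices to show that $t+1\in T$ implies $t\in T$. For then $T$ is a half-line, and the numbers $F_R(t)-F_R(t+1)$ change only by an increase of $1$ at one value of $t$. That is a cover.

Suppose $t+1\in T$. We may assume $t\ge z_i$, so that $t$ and $t+1$ lie in $[z_i,\,z_i+2r-2]$. Let $I'$ be optimal at $t+1$ with $i\in I'$, and let $I$ be optimal at $t$. By \eqref{eq:loc} and the hypothesis, $I$ and $I'$ contain the same particles of charge different from $k_i$. By \eqref{eq:slope}, $I$ therefore has at least as many particles of charge $k_i$ as $I'$.

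If $i\in I$ we are done. Otherwise there is some $j\in I\setminus I'$ with $k_j=k_i$. Replacing $i$ by $j$ cannot improve $I'$, so $p_i\ge p_j$. Replacing $j$ by $i$ in $I$ thus gives a set that is optimal at $t$ and contains $i$.
\end{proof}

Put $C=(m-2)^m$. Consider the stretch of our chain in which the factor of charge $k$ moves. By induction, at most $C$ steps of this stretch are not covers in $L(m_k,\ell_k)$. Every other step adds $1$ to a single coordinate of $\bp^{(k)}$.

The particles of other charges are fixed during the stretch. Let $U$ be the set of integers $p$ such that $p/k$ is within $2r$ of one of their locations. Then
\[
|U|\le r(4rk+1)\le5m^2k.
\]
By Lemma \ref{lem:far}, adding $1$ to a coordinate whose value is outside $U$ gives a cover in $L(m,n)$.

Fix a coordinate of $\bp^{(k)}$. By (a) it changes by at most $1$ in each step, and it is lowered at most $C$ times. Between two rises from $p$ to $p+1$ it must fall from $p+1$ to $p$. So it rises from a value in $U$ at most $|U|+C$ times. Adding over all stretches and coordinates, the number of steps that are not covers is at most
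\[
\sum_{k:\,m_k>0}\bigl(C+m_k(5m^2k+C)\bigr)\le5m^3+2m(m-2)^m.
\]
For $m\ge3$ the first term is at most $\frac59m^{m+2}$ and the second is at most $\frac49m^{m+2}$. This proves (c), and with it Theorem \ref{thm:main}. \qed

\section{Blocks That Are Not Sperner}
\label{sec:obstruction}

We now prove Theorem \ref{thm:obstruction}. Take $m=4N+1$, $n=2N+1$ and $\kappa=(4^N,1)$. Then $\ell_4=10$ and $\ell_1=1$, so
\[
B_\kappa=\Phi\bigl(L(N,10)\times L(1,1)\bigr).
\]
The \emph{type} of an element of $B_\kappa$ is the rigging $\varepsilon\in\{0,1\}$ of its particle of charge $1$. We show that there are too few covers from type $0$ to type $1$.

\subsection*{Stage 1: The shape of an element}

Call two consecutive multiplicities with sum $4$ a \emph{full pair}. We claim that for an element $\ba$ of type $\varepsilon$, the sequence $(c_0,\ldots,c_n)$ is a concatenation of $N$ full pairs and two single terms, with the single term $1-\varepsilon$ occurring before the single term $\varepsilon$.

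For $N=0$ this is clear. For $N\ge1$ choose a full $s$. We may take $0\le s<n$: if $s=-1$ is full then so is $s=0$, and similarly at the other end. By Lemma \ref{lem:insert}, \eqref{eq:rec} and Proposition \ref{prop:bij}, the tuple $\ba\backslash s$ has type $\varepsilon$ in the block for $N-1$. Put the deleted pair back. If it lands inside a full pair, we get four terms $x,\,y,\,4-y,\,4-x$. Since the spread is $4$, we have $x+y\le4$ and $8-x-y\le4$. So these four terms form two full pairs, and the claim follows.

The first single term stands at an even position $e$, and the second at an odd position $o>e$. In type $0$ we have $c_e=1$ and $c_o=0$. Since the spread is $4$, the full pairs give $c_t\ge c_{t+2}$ for even $t<e$, and $c_t\ge c_{t-2}$ for even $t$ with $e<t<o$. Reversing the sequence exchanges the two types. Hence
\begin{equation}\label{eq:types}
\begin{aligned}
&\text{in type $0$:}&& c_t\ge1\ \text{ for all even $t$ with $0\le t<o$},\\
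&\text{in type $1$:}&& c_t\ge1\ \text{ for all odd $t$ with $e<t\le n$}.
\end{aligned}
\end{equation}

\subsection*{Stage 2: Covers that change the type}

Let $\ba$ have type $0$, and let $\ba'$ be a cover of $\ba$ of type $1$. Use primes for the data of $\ba'$. The cover moves one unit of multiplicity one position to the right.

If $o<e'$, then $c_0+\cdots+c_o=2o-1$ while $c'_0+\cdots+c'_o=2o+2$. This is impossible, because a cover cannot increase an initial sum of multiplicities. So $e'<o$, and \eqref{eq:types} gives
\[
c_{e'}\ge1,\quad c'_{e'}=0,\qquad c_o=0,\quad c'_o\ge1.
\]
The unit must therefore move from $e'$ to $o$. Thus $o=e'+1$ and $(c_{o-1},c_o)=(1,0)$. The total multiplicity is $4N+1$, so all the other $N$ pairs $(c_{2i},c_{2i+1})$ are full.

It follows that $c_0,c_2,\ldots,c_{o-3}$ is weakly decreasing with values in $\{1,2,3,4\}$. Also $c_{o+1},c_{o+3},\ldots$ is weakly decreasing, with values in $\{0,1,2,3\}$ because $c'_o=1$. So $\ba$ is determined by eight counts with sum $N$, one for each of these values. Changing a pair $(4,0)$ to $(3,1)$ raises the rank by one. Hence the counts of $4$ and $3$ in the first sequence are determined by the rank and the other six counts.

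Therefore each rank contains at most $(N+1)^6$ elements of type $0$ that have a cover of type $1$.

\subsection*{Stage 3: The two middle ranks}

Let $u_j$ be the number of elements of rank $j$ in $L(N,10)$. The number $mn$ is odd. By \eqref{eq:center}, the two middle ranks of $L(m,n)$ meet $B_\kappa$ in the elements whose riggings add up to $5N$ and $5N+1$. These two sets have equal size and are largest ranks of $B_\kappa$, because the block is a union of symmetric sequences. They contain $u_{5N}$ and $u_{5N+1}$ elements of type $0$, respectively. By Stage 2, a perfect matching between them by covers can exist only if
\begin{equation}\label{eq:need}
u_{5N}-u_{5N+1}\le(N+1)^6.
\end{equation}

We use two classical facts about binary forms of degree $10$; see \cite{Springer}. By the Cayley--Sylvester formula, $u_{5N}-u_{5N+1}$ is the dimension of the space of their $SL_2$-invariants of degree $N$. The ring of all these invariants is finitely generated, of Krull dimension $8$. Its Hilbert series thus has a pole of order $8$ at $1$, so its coefficients are not $O(N^6)$. Hence \eqref{eq:need} fails for infinitely many $N$.

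For such $N$, Hall's theorem gives a set $A$ in the lower middle rank of $B_\kappa$ that has fewer than $|A|$ covers in $B_\kappa$. The union of $A$ with the elements of the upper middle rank of $B_\kappa$ that cover nothing in $A$ is an antichain. It is larger than every rank of $B_\kappa$.

Finally, every symmetric chain meets both middle ranks. An SCD for Young's order with all chains inside blocks would therefore supply the missing perfect matching. This proves Theorem \ref{thm:obstruction}. \qed

\begin{thebibliography}{99}

\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} (2) 23 (1951), 191--193.

\bibitem{DST} S. David, H. Spink and M. Tiba, Geometric symmetric chain decompositions, arXiv:1703.10954.

\bibitem{Dhand} V. Dhand, Tropical decomposition of Young's partition lattice, \emph{J. Algebraic Combin.} 39 (2014), 783--806.

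\bibitem{Dorward} R. Dorward, On the number of symmetric chain decompositions of the minuscule lattices $L(m,n)$ and $M(n)$, arXiv:2606.15891.

\bibitem{Kirillov} A. N. Kirillov, Unimodality of generalized Gaussian coefficients, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 497--501.

\bibitem{KSY} A. Kuniba, R. Sakamoto and Y. Yamada, Tau functions in combinatorial Bethe ansatz, \emph{Nuclear Phys. B} 786 (2007), 207--266.

\bibitem{Lind} B. Lindstr\"om, A partition of $L(3,n)$ into saturated symmetric chains, \emph{European J. Combin.} 1 (1980), 61--63.

\bibitem{OHara} K. M. O'Hara, Unimodality of Gaussian coefficients: a constructive proof, \emph{J. Combin. Theory Ser. A} 53 (1990), 29--52.

\bibitem{Springer} T. A. Springer, \emph{Invariant Theory}, Lecture Notes in Mathematics 585, Springer, 1977.

\bibitem{Stanley} R. P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 168--184.

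\bibitem{Warnaar} S. O. Warnaar, The Andrews--Gordon identities and $q$-multinomial coefficients, \emph{Comm. Math. Phys.} 184 (1997), 203--232.

\bibitem{Wen5} X. Wen, A symmetric chain decomposition of $L(5,n)$, arXiv:2212.02700.

\bibitem{Wen6} X. Wen, A symmetric chain decomposition of $L(6,n)$, arXiv:2604.23042.

\bibitem{West} D. B. West, A symmetric chain decomposition of $L(4,n)$, \emph{European J. Combin.} 1 (1980), 379--383.

\bibitem{Zeil} D. Zeilberger, Kathy O'Hara's constructive proof of the unimodality of the Gaussian polynomials, \emph{Amer. Math. Monthly} 96 (1989), 590--602.

\end{thebibliography}

\end{document}
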